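\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RN}{{\bf R}^n}
\newcommand{\CC}{{\bf C}}
\newcommand{\clG}{\overline{G}}
\newcommand{\clB}{\overline{B}}
\newcommand{\DG}{\partial G}
\newcommand{\QK}{{\mathcal Q}_K}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hw}{\widehat{\omega}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Mod}{\operatorname{Mod}}

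\begin{document}
\begin{center}
{\large\bf On the boundary moduli of continuity of quasiregular mappings and analytic functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\renewcommand{\thefootnote}{}
\footnotetext{{\it Math Subject Classification} 30C65, 30C80}

\begin{abstract}
For each $n\ge2$ we determine, up to a constant factor, the modulus of continuity which a quasiregular mapping of an \emph{arbitrary} bounded open set in $\RN$ inherits from its boundary values. For analytic functions we find the best constants in the corresponding estimate at a boundary point: $2$ for concave majorants and $3.2099\ldots$ for quasiconcave ones.
\end{abstract}

\section{Introduction}

{\bf 1.1. The contour-solid problem for quasiregular mappings.}

Let $G$ be a bounded open subset of $\RN$, $n\ge2$. A continuous mapping $f\in W^{1}_{n,loc}(G,\RN)$ is {\it quasiregular} if $|f'|^n\le K'J_f$ a.e.\ for some constant $K'$. Here $|f'|$ is the operator norm of the derivative and $J_f$ is the Jacobian. Given $K\ge1$, we write $f\in\QK(G)$ if $f$ is continuous on $\clG$, quasiregular in $G$, and has {\it inner dilatation} at most $K$, that is,
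\begin{equation}\label{KI}
J_f(x)\le K\min_{|h|=1}|f'(x)h|^n\quad\text{for a.e. }x\in G.
\end{equation}
Injective quasiregular mappings are called quasiconformal. For $n=2$ and $K=1$ we obtain the analytic functions. We put
$$
\alpha:=K^{1/(1-n)}\in(0,1].
$$
This is the exponent of local H\"older continuity of the mappings in $\QK(G)$.

By a {\it majorant} we mean a non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ which is positive on $(0,\infty)$. A majorant is {\it doubling} if $\omega(2t)\le2\omega(t)$ for all $t$, and {\it quasiconcave} if $\omega(t)/t$ is non-increasing.

\begin{problem}\label{PR}
Let $f\in\QK(G)$ and suppose that
\begin{equation}\label{BD}
|f(x)-f(y)|\le\omega(|x-y|)\quad\text{for all }x,y\in\DG.
\end{equation}
What is the best estimate of $|f(x)-f(y)|$, $x,y\in\clG$, which holds without any assumption on the geometry of $G$?
\end{problem}

For analytic functions this is the classical contour-solid problem. It arises in polynomial approximation, see Sewell \cite{Se}. Tamrazov \cite{T} and Rubel, Shields and Taylor \cite{RST} showed that on a simply connected domain a modulus of continuity passes from the boundary to the closure with the loss of an absolute factor. Tamrazov also treated open sets whose complements satisfy capacity conditions. On arbitrary bounded open sets there is no loss at all for H\"older majorants (Gehring, Hayman and Hinkkanen \cite{GHH}), or for moduli of continuity such that $\log\omega(e^s)$ is concave (Hinkkanen \cite{H1}). Hinkkanen \cite{H2} later covered all doubling majorants on such sets, with the factor $3456$.

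For quasiconformal mappings of an arbitrary bounded domain in $\RN$, Martio and N\"akki \cite{MN} proved that a H\"older condition of order $\beta$ on $\DG$ implies one of order $\min\{\alpha,\beta\}$ on $\clG$. Arsenovi\'c, Manojlovi\'c and N\"akki \cite{AMN} obtained, again for quasiconformal mappings, the bound $C\max\{\omega(t),t^\alpha\}$ for doubling majorants subject to an additional growth condition. Boundary H\"older estimates for mappings with branching are known under further hypotheses, see, e.g., \cite{Sev}. To our knowledge, for non-injective mappings of arbitrary domains in dimensions $n\ge3$ Problem \ref{PR} has remained open even for H\"older majorants.

Three difficulties meet here. The complement of $G$ may have very small capacity at many scales, so that barriers are not available. The image of a spherical shell need not be a ring, and for $n\ge3$ there is no factorization through analytic functions. Finally, at the critical order $\beta=\alpha$ one cannot afford to lose a constant factor in passing from one scale to the next.

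\bigskip
{\bf 1.2. Main results: the inherited modulus of continuity.}

Fix $D>0$. Given a majorant $\omega$, we put
$$
\omega_\alpha(t):=\sup_{t\le s\le D}\,(t/s)^\alpha\,\omega(s),\qquad 0<t\le D.
$$
Our first theorem solves Problem \ref{PR} for every doubling majorant, up to a factor depending only on $n$ and $K$.

\begin{theorem}\label{MAIN}
Let $n\ge2$, $K\ge1$, and let $\omega$ be a majorant.

(i). Let $G\subset\RN$ be an open set with $\diam G\le D$, and let $f\in\QK(G)$ satisfy \eqref{BD}. Then for all distinct $x,y\in\clG$
$$
|f(x)-f(y)|\le C(n,K)\,\omega_\alpha(|x-y|).
$$

(ii). Let $\omega$ be doubling and let $0<t\le D$. Then the supremum of $|f(x)-f(y)|$ over all $G,f$ as in (i) and all $x,y\in\clG$ with $|x-y|=t$ is at least $\frac12\,\omega_\alpha(t)$.
\end{theorem}

Taking $\omega(t)=Mt^\beta$, we see that the theorem of Martio and N\"akki is true without injectivity, the critical case included.

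\begin{corollary}
Let $0<\beta\le1$. If $f\in\QK(G)$ and $|f(x)-f(y)|\le M|x-y|^\beta$ on $\DG$, then, with $\gamma=\min\{\alpha,\beta\}$,
$$
|f(x)-f(y)|\le C(n,K)\,M\,(\diam G)^{\beta-\gamma}\,|x-y|^{\gamma},\qquad x,y\in\clG.
$$
\end{corollary}

We deduce Theorem \ref{MAIN} from the following maximum principle.

\begin{theorem}\label{LOC}
Let $G\subset\RN$ be a bounded open set such that $0\notin G$, and let $f\in\QK(G)$. If $|f(x)|\le\max\{1,|x|^\alpha\}$ on $\DG$, then
$$
|f(x)|\le C_0\max\{1,|x|^\alpha\},\qquad x\in\clG,
$$
where $C_0$ depends only on $n$ and $K$.
\end{theorem}

The proof combines two estimates. In Section 2 we show that if $f$ is much larger inside $G$ than on $\DG$, and does not grow too fast, then the values of $f$ cover a spherical shell which surrounds its boundary values. This statement involves large constants. In Section 3 we use these shells to keep lifted paths away from $\DG$. This gives a lower bound for the growth of $f$ which has the exact exponent $\alpha$ and does not depend on the widths of the shells. The two estimates can therefore be iterated with no loss.

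\bigskip
{\bf 1.3. Main results: best constants for analytic functions.}

The theorem of \cite{H2} is an estimate at a fixed boundary point, which we place at the origin.

\begin{definition}
Let $\Fc(\omega)$ be the family of all pairs $(G,f)$ such that $G\subset\CC$ is a bounded open set, $0\in\DG$, the function $f$ is continuous on $\clG$ and analytic in $G$, $f(0)=0$, and $|f(\zeta)|\le\omega(|\zeta|)$ for every $\zeta\in\DG$. For $r>0$ we put
$$
\hw(r):=\sup\{|f(z)|:~(G,f)\in\Fc(\omega),~z\in\clG,~|z|=r\}.
$$
\end{definition}

In this notation Hinkkanen's theorem states that $\hw\le3456\,\omega$ for every doubling majorant. We compute $\hw$ exactly when $\log\omega(e^s)$ is convex, which is the case opposite to that of \cite{H1}. Let
$$
P[\omega](r):=\exp\left(\frac2\pi\int_0^\infty\frac{\log\omega(rs^2)}{1+s^2}\,ds\right).
$$

\begin{theorem}\label{EX}
Let $\omega$ be a quasiconcave majorant. Then $\hw\ge P[\omega]$. If $\log\omega(e^s)$ is a convex function of $s$, then $\hw=P[\omega]$.
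\end{theorem}

Let ${\mathcal G}=\sum_{j\ge0}(-1)^j(2j+1)^{-2}$ be Catalan's constant, and let
$$
\kappa:=e^{4{\mathcal G}/\pi}=3.2099\ldots
$$

\begin{corollary}\label{CONST}
The inequality $\hw\le C\omega$ holds

(i) with $C=2$ for all concave majorants;

(ii) with $C=\kappa$ for all quasiconcave majorants;

(iii) with $C=4$ for all subadditive majorants;

(iv) with $C=4.72$ for all doubling majorants.

\noindent The constants in (i) and (ii) are best possible. In each of the four cases, if $G\subset\CC$ is a bounded open set and $f\in{\mathcal Q}_1(G)$ satisfies \eqref{BD}, then
\begin{equation}\label{TWO}
|f(z)-f(w)|\le C\,\omega(|z-w|),\qquad z,w\in\clG.
\end{equation}
\end{corollary}

\begin{remark}
Thus $3456$ can be replaced by $4.72$, and in the estimate at a boundary point it cannot be replaced by a number less than $\kappa$. We do not determine the best constants in (iii) and (iv), nor those in the two-point inequality \eqref{TWO}.
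\end{remark}

At a non-isolated boundary point it makes sense to consider majorants which vanish to a high order. Let $C_*(\omega)\in[0,\infty]$ be the least constant such that $|f(z)|\le C_*(\omega)\,\omega(|z|)$ on $\clG\setminus\{0\}$ whenever $(G,f)\in\Fc(\omega)$ and $0$ is not an isolated point of $\DG$. Our last theorem says that this constant is determined, up to the factor $\kappa$, by monomials on annuli. Put
$$
A(\omega):=\sup\ \frac{r^k}{\omega(r)}\,\min\left\{\frac{\omega(a)}{a^k},\frac{\omega(b)}{b^k}\right\},
$$
where the supremum is over all integers $k\ge0$ and all $0<a\le r\le b$ with $a<b$.

\begin{theorem}\label{ALL}
Let $\omega$ be an arbitrary majorant. Then $C_*(\omega)<\infty$ if and only if $A(\omega)<\infty$. Moreover,
$$
A(\omega)\le C_*(\omega)\le\kappa\,A(\omega),
$$
and both inequalities are sharp.
\end{theorem}

For instance, $C_*$ is finite for $\max\{t,t^2\}$ and infinite for $\max\{t^{1/2},t^{3/2}\}$. The results of this subsection are proved in Sections 4 and 5, which do not depend on Sections 2 and 3.

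\section{An energy estimate and a covering property of quasiregular mappings.}

We write $B(r)$, $\clB(r)$ and $S(r)$ for the open ball, the closed ball and the sphere of radius $r$ centered at $0$, and $\sigma$ for the area of $S(1)$. The conformal modulus of a path family $\Gamma$ is $\Mod\Gamma:=\inf\int\varrho^n\,dx$. The infimum is over all {\it admissible} functions, i.e., Borel functions $\varrho\ge0$ with $\int_\gamma\varrho\,ds\ge1$ for each locally rectifiable $\gamma\in\Gamma$.

We use the following standard facts. In (A)--(C), $f$ is a non-constant quasiregular mapping of a bounded domain $\Omega$ which satisfies \eqref{KI}.

\medskip
(A). {\it Reshetnyak's theorem} \cite[I.4.1]{R}. The mapping $f$ is discrete and open.

(B). {\it Path lifting} \cite[II.3]{R}, \cite[3.12]{MRV}. Let $x\in\Omega$ and let $\gamma:[0,1]\to\RN$ be a path with $\gamma(0)=f(x)$. There is a path $\tilde\gamma$ in $\Omega$ with $\tilde\gamma(0)=x$ and $f(\tilde\gamma(t))=\gamma(t)$, which either is defined on $[0,1]$, or is defined on some $[0,\tau)$, $0<\tau\le1$, and satisfies $\dist(\tilde\gamma(t),\partial\Omega)\to0$ as $t\to\tau$.

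(C). {\it Poletsky's inequality} \cite[II.8.1]{R}. $\Mod f\Gamma\le K\Mod\Gamma$ for every path family $\Gamma$ in $\Omega$.

(D). {\it The Gr\"otzsch ring estimate} \cite[III.1]{R}, \cite[Section 7]{V}. There is a constant $\lambda_n\ge4$ with the following property. If a continuum $F\subset B(T)$ contains $0$ and a point of $S(1)$, then the family of paths joining $F$ to $S(T)$ has modulus at least $\sigma(\log(\lambda_nT))^{1-n}$.

(E). {\it The Schwarz lemma} \cite[Section 11]{V}. If $g\in\QK(B(1))$, $g(0)=0$ and $|g|\le1$, then $|g(x)|\le\lambda_n|x|^\alpha$.

(F). {\it The Sobolev embedding on spheres.} If $v\in W^1_n(B(b))$ is continuous and $0<a<b$, then
$$
\int_a^b\big(\osc_{S(t)}v\big)^n\,\frac{dt}t\le c_n\int_{B(b)}|\nabla v|^n\,dx.
$$

\medskip
In this section $G$ is a bounded open set with $0\notin G$, and $f\in\QK(G)$. By (A), $|f|$ obeys the maximum principle on every open subset of $G$.

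Given $x\in G$, we move along the segment from $x$ to $0$ and denote by $x^*$ the first point which is not in $G$. Then $x^*\in\DG$ and $|x^*|<|x|$. Comparing $f(x)$ with $f(x^*)$ and using (A), we obtain the following.

\begin{lemma}\label{OPEN}
Suppose that $|f|\le a$ on $\DG\cap B(t)$, that $x\in G\cap B(t)$, and that $|f(x)|>a$. Then $f$ is non-constant, and hence open, on the component of $G\cap B(t)$ containing $x$.
\end{lemma}

The next lemma is a variant of the Caccioppoli inequality for $\log|f|$, cf.\ \cite[Chapters 3 and 14]{HKM}. What matters for us is that the bound is linear in $L$.

\begin{lemma}\label{EN}
Let $0<s<R$ and let $\delta,H,L>0$. Suppose that $|f|<\delta$ on $\DG\cap\clB(R)$ and $|f|\le e^H\delta$ on $G\cap B(R)$. Put $u:=\log^+(|f|/\delta)$ on $G\cap B(R)$, $u:=0$ on $B(R)\setminus G$, and $v:=\min\{u,L\}$. Then $v$ is continuous, $v\in W^1_n(B(R))$, and
$$
\int_{B(s)}|\nabla v|^n\,dx\le\sigma\,(nK)^n\,L\left(\frac H{\log(R/s)}\right)^{n-1}.
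$$
\end{lemma}

\begin{proof}
The set $X:=\{x\in\clG\cap\clB(R):|f(x)|\ge\delta\}$ is a compact subset of $G$, and $u$ vanishes outside $X$. Hence $u$ and $v$ are continuous and belong to $W^1_n(B(R))$.

On the open set $G_0:=\{x\in G:f(x)\ne0\}$ we put
$$
V:=(\adj f')\,\frac{f}{|f|^n},\qquad \rho:=\frac{J_f^{1/n}}{|f|}.
$$
The field $y/|y|^n$ is divergence free. So for a smooth non-vanishing $f$ the Piola identity gives $\operatorname{div}V=0$. Mollifications of our $f$ converge to it locally uniformly and in $W^1_{n,loc}$. Therefore
\begin{equation}\label{DIV}
\int\langle V,\nabla\varphi\rangle\,dx=0
\end{equation}
for every $\varphi\in W^1_n(G_0)$ with compact support in $G_0$. Almost everywhere in $G_0$,
\begin{equation}\label{PW}
\langle V,\nabla\log|f|\rangle=\rho^n,\qquad |V|\le K^{1/n}\rho^{n-1},\qquad|\nabla\log|f||^n\le K^{n-1}\rho^n.
\end{equation}
Indeed, $f'=0$ a.e.\ on the set where $J_f=0$. Where $J_f>0$, the equality follows from $f'\adj f'=J_fI$. If $\ell$ is the least singular value of $f'$, then \eqref{KI} gives $|\adj f'|=J_f/\ell\le K^{1/n}J_f^{1-1/n}$ and $|f'|\le K\ell$. The latter implies $|f'|^n\le K^{n-1}|f'|\ell^{n-1}\le K^{n-1}J_f$.

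Let $\eta$ be equal to $1$ on $B(s)$, to $\log(R/|x|)/\log(R/s)$ for $s\le|x|\le R$, and to $0$ elsewhere. Then $\|\nabla\eta\|_n^n=\sigma(\log(R/s))^{1-n}$. The quantity $E:=\int_{\{u>0\}}\eta^n\rho^n\,dx$ is finite, since $X$ is compact. We apply \eqref{DIV} to $\varphi=\eta^nu$. By \eqref{PW}, the bound $u\le H$ and the H\"older inequality,
$$
E\le nHK^{1/n}E^{1-1/n}\|\nabla\eta\|_n,\qquad\text{so that}\qquad E^{1/n}\le nHK^{1/n}\|\nabla\eta\|_n.
$$
In the same way, the choice $\varphi=\eta^nv$ gives
$$
\int_{\{0<u<L\}}\eta^n\rho^n\,dx\le nLK^{1/n}E^{1-1/n}\|\nabla\eta\|_n\le n^nKLH^{n-1}\|\nabla\eta\|_n^n.
$$
Finally, $|\nabla v|^n\le K^{n-1}\rho^n$ a.e.\ on $\{0<u<L\}$, and $\nabla v=0$ a.e.\ elsewhere.
\end{proof}

\begin{lemma}\label{SPH}
There is a constant $L_0=L_0(n,K)\ge1$ with the following property. Let $L\ge L_0$, let $r,\delta>0$, and let $R=e^{L+1}r$. Suppose that

(a) $|f|<\delta$ on $\DG\cap\clB(R)$;

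(b) $|f|\le e^{4L}\delta$ on $G\cap B(R)$;

(c) $|f(x_1)|\ge e^L\delta$ for some $x_1\in\clG\cap\clB(r)$.

\noindent Then there exists $t\in(r,er)$ such that $S(t)\subset G$ and $|f|>\delta$ on $S(t)$.
\end{lemma}

\begin{proof}
Let $v$ be the function of Lemma \ref{EN}, and let $t\in(r,er)$. By (a) and (c), $x_1\in G\cap B(t)$. By the maximum principle, $|f|\ge e^L\delta$ at some boundary point of $G\cap B(t)$. By (a), this point lies in $G\cap S(t)$. Thus $v$ takes the value $L$ on $S(t)$.

If the conclusion fails, then $v$ also takes the value $0$ on each of these spheres. We apply (F), and then Lemma \ref{EN} with $s=er$ and $H=4L$:
$$
L^n=\int_r^{er}\big(\osc_{S(t)}v\big)^n\,\frac{dt}t\le c_n\,\sigma\,(nK)^n\,4^{n-1}L.
$$
Since $n\ge2$, this is false for all $L\ge L_0$ if $L_0=L_0(n,K)$ is large enough.
\end{proof}

\begin{lemma}\label{COV}
Let $0<a<b$. Suppose that $S(t)\subset G$, that $|f|\ge b$ on $S(t)$, and that $|f|\le a$ on $\DG\cap B(t)$. Then $f(G\cap B(t))$ contains the shell $Y:=\{y:a<|y|<b\}$.
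\end{lemma}

\begin{proof}
By the assumptions, the set $Z:=Y\cap f(G\cap B(t))$ coincides with $Y\cap f(\clG\cap\clB(t))$. So it is closed in $Y$. By Lemma \ref{OPEN}, it is open. If $x\in S(t)$, then $|f(x)|\ge b$ and $|f(x^*)|\le a$, so that $f$ maps some interior point of the segment $[x,x^*]$ into $Y$. Hence $Z\ne\emptyset$. Since $Y$ is connected, $Z=Y$.
\end{proof}

\section{Growth at the critical exponent: proofs of Theorems \ref{LOC} and \ref{MAIN}.}

We put $m(t):=\max\{1,t^\alpha\}$ and fix the constants
\begin{equation}\label{CS}
c:=\frac1{e\lambda_n},\qquad L:=\max\{L_0,\log(1/c)\},\qquad\ve:=\tfrac12\,e^{-4L}.
\end{equation}
We shall prove Theorem \ref{LOC} with $C_0=1/\ve$.

Suppose that it fails. Then the maximum $\Lambda$ of $|f(x)|/m(|x|)$ over $\clG$ exceeds $1/\ve$. Let it be attained at $\bar x$, and let $r_0:=\max\{1,|\bar x|\}$. We replace $G$ by $r_0^{-1}G$ and $f$ by $f(r_0\,\cdot)/(\Lambda r_0^\alpha)$. Since $m(r_0t)\le r_0^\alpha m(t)$, we obtain a bounded open set $G\not\ni0$ and a mapping $f\in\QK(G)$ such that
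\begin{equation}\label{NR}
|f(x)|\le m(|x|)~\text{ on }\clG,\qquad|f(x)|\le\ve\,m(|x|)~\text{ on }\DG,
\end{equation}
and $|f(x_0)|=1$ for some $x_0\in G\cap\clB(1)$. The next three lemmas concern this pair $G,f$.

For $j=0,1,\dots$ we put
$$
M_j:=\max_{\clG\cap\clB(e^j)}|f|,\qquad b_j:=\ve e^{j\alpha},\qquad E_j:=f\big(\clG\cap\clB(e^j)\big)\cup\clB(b_j).
$$
The sets $E_j$ are compact and increase with $j$. By \eqref{NR},
\begin{equation}\label{BJ}
|f|\le b_j\quad\text{on }\DG\cap\clB(e^j).
\end{equation}
We call an index $j\ge1$ {\it regular} if $\clB(b_{j+1})\subset\Int E_j$.

\begin{lemma}\label{REG}
If $j\ge1$ and $M_{j-1}\ge c\,e^{(j-1)\alpha}$, then $j$ is regular.
\end{lemma}

\begin{proof}
Put $r:=e^{j-1}$, $R:=e^{L+1}r$ and $\delta:=e^{-2L}r^\alpha$. Since $\alpha\le1\le L$,
$$
m(R)\le e^{2L}r^\alpha=e^{4L}\delta,\qquad b_{j+1}\le\ve\,m(R)\le\delta/2.
$$
Together with \eqref{NR}, this gives conditions (a) and (b) of Lemma \ref{SPH}. Condition (c) holds because $M_{j-1}\ge c\,r^\alpha\ge e^{-L}r^\alpha=e^L\delta$. Hence there is $t<e^j$ such that $S(t)\subset G$ and $|f|>\delta$ on $S(t)$. By \eqref{BJ} and Lemma \ref{COV}, $E_j$ contains the shell $\{b_j<|y|<\delta\}$. It also contains $\clB(b_j)$. Therefore $E_j\supset B(\delta)\supset\clB(b_{j+1})$.
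\end{proof}

Let $\Gamma_j$ be the family of all paths $\gamma:[0,1]\to E_{j+1}$ such that
$$
\gamma(0)\in E_j,\qquad\gamma(t)\notin E_j~\text{ for }t>0,\qquad\gamma(1)\notin\Int E_{j+1}.
$$

\begin{lemma}\label{MOD}
If $j$ is regular, then $E_j\subset\Int E_{j+1}$ and $\Mod\Gamma_j\le K\sigma$.
\end{lemma}

\begin{proof}
Let $y\in E_j$. If $|y|\le b_{j+1}$, then $y\in\Int E_j$ by regularity. If $|y|>b_{j+1}$, then, by \eqref{BJ}, $y=f(x)$ for some $x\in G\cap\clB(e^j)$. Let $\Omega$ be the component of $G\cap B(e^{j+1})$ containing $x$. By \eqref{BJ} and Lemma \ref{OPEN}, $f$ is non-constant on $\Omega$ and
\begin{equation}\label{IN}
f(\Omega)\subset\Int E_{j+1}.
\end{equation}
This proves the first assertion.

Let $\gamma\in\Gamma_j$. This path does not meet $\Int E_j$, so that
\begin{equation}\label{FAR}
|\gamma(t)|>b_{j+1},\qquad0\le t\le1.
\end{equation}
Choose $x$ and $\Omega$ as above for $y=\gamma(0)$, and let $\tilde\gamma$ be a lift of $\gamma$ in $\Omega$ starting at $x$, as in (B). By \eqref{IN}, $\gamma(1)\notin f(\Omega)$. Hence $\tilde\gamma$ is defined on an interval $[0,\tau)$, and all its limit points as $t\to\tau$ lie on $\partial\Omega$. At each such point $f$ takes the value $\gamma(\tau)$. By \eqref{BJ} and \eqref{FAR}, none of these points belongs to $\DG$. Consequently
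$$
|\tilde\gamma(0)|\le e^j\qquad\text{and}\qquad|\tilde\gamma(t)|\to e^{j+1}~\text{ as }t\to\tau.
$$

For each component $\Omega$ let $\widetilde\Gamma_\Omega$ be the family of the lifts obtained in it. Let $\varrho(x):=1/|x|$ for $e^j<|x|<e^{j+1}$, and $\varrho:=0$ elsewhere. Then $\varrho\chi_\Omega$ is admissible for $\widetilde\Gamma_\Omega$. Every path of $\Gamma_j$ has a subpath in one of the countably many families $f\widetilde\Gamma_\Omega$. So, by (C),
$$
\Mod\Gamma_j\le\sum_\Omega\Mod f\widetilde\Gamma_\Omega\le K\sum_\Omega\int_\Omega\varrho^n\,dx\le K\sigma.\qedhere
$$
\end{proof}

\begin{lemma}\label{GR}
Let $N\ge2$. If the indices $1,\dots,N-1$ are regular, then $M_N\ge c\,e^{N\alpha}$.
\end{lemma}

\begin{proof}
Since $N-1$ is regular, $S(b_N)\subset E_{N-1}$. As $b_N>b_{N-1}$, this implies $b_N\le M_{N-1}$. Hence $E_N\subset\clB(M_N)$.

Fix $T>M_N$. We have $|f(x_0^*)|\le\ve$, so the set $F:=\clB(\ve)\cup f([x_0,x_0^*])$ is a continuum in $E_1$. It contains $0$ and the point $f(x_0)\in S(1)$. Let $\Gamma$ be the family of paths joining $F$ to $S(T)$.

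Let $\gamma\in\Gamma$ and $1\le j\le N-1$. The path $\gamma$ starts in $E_j\subset\Int E_{j+1}$ and ends outside $E_{j+1}$. Let $t_1$ be the first time at which it is not in $\Int E_{j+1}$, and let $t_0<t_1$ be the last time before $t_1$ at which it is in $E_j$. After a change of parameter, $\gamma|_{[t_0,t_1]}$ belongs to $\Gamma_j$.

Let $\varrho_j$ be admissible for $\Gamma_j$. Apart from their initial points, the paths of $\Gamma_j$ lie in $E_{j+1}\setminus E_j$. So we may assume that $\varrho_j$ vanishes outside this set. These sets are pairwise disjoint, and the function $(N-1)^{-1}\sum_{j=1}^{N-1}\varrho_j$ is admissible for $\Gamma$. By (D), Lemma \ref{MOD} and the equality $K=\alpha^{1-n}$,
$$
\sigma(\log(\lambda_nT))^{1-n}\le\Mod\Gamma\le(N-1)^{-n}\sum_{j=1}^{N-1}\Mod\Gamma_j\le\sigma\,(\alpha(N-1))^{1-n}.
$$
Thus $T\ge\lambda_n^{-1}e^{(N-1)\alpha}\ge c\,e^{N\alpha}$, and we let $T$ tend to $M_N$.
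\end{proof}

\begin{proof}[Proof of Theorem \ref{LOC}]
Since $M_1\ge M_0=1$ and $c\le1/e$, the inequality $M_N\ge c\,e^{N\alpha}$ holds for $N=0$ and $N=1$. By Lemmas \ref{REG} and \ref{GR} and induction, it holds for every $N$. But $f$ is bounded on the compact set $\clG$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
(i). Let $\xi\in\DG$ and $0<r\le D$. By \eqref{BD} and the definition of $\omega_\alpha$,
$$
|f(\zeta)-f(\xi)|\le\omega(|\zeta-\xi|)\le\omega_\alpha(r)\,m(|\zeta-\xi|/r),\qquad\zeta\in\DG.
$$
We apply Theorem \ref{LOC} to the mapping $(f(\xi+r\,\cdot)-f(\xi))/\omega_\alpha(r)$ and obtain
\begin{equation}\label{PT}
|f(z)-f(\xi)|\le C_0\,\omega_\alpha(r)\,m(|z-\xi|/r),\qquad z\in\clG.
\end{equation}

Let $x,y\in\clG$ and $t:=|x-y|>0$. Let $\xi$ be a point of $\DG$ nearest to $x$, and let $d:=|x-\xi|$. If $d\le t$, then $|y-\xi|\le2t$, and \eqref{PT} with $r=t$ gives $|f(x)-f(y)|\le3C_0\,\omega_\alpha(t)$.

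If $d>t$, then \eqref{PT} with $r=d$ shows that $|f-f(x)|\le3C_0\,\omega_\alpha(d)$ on the ball $x+B(d)\subset G$. By (E),
$$
|f(x)-f(y)|\le3C_0\lambda_n\,(t/d)^\alpha\omega_\alpha(d)\le3C_0\lambda_n\,\omega_\alpha(t).
$$

(ii). Let $t\le s\le D$. We use the standard radial stretching:
$$
G:=B(s/2)\setminus\{0\},\qquad f(x):=\frac{\omega(s)}4\left(\frac{2|x|}s\right)^\alpha\frac x{|x|},\qquad f(0):=0.
$$
The singular values of $f'$ are proportional to $1,\dots,1,\alpha$. So the inner dilatation of $f$ equals $\alpha^{1-n}=K$. On $\DG$ we have $f(x)=\omega(s)x/(2s)$. Since $\omega$ is doubling, $\omega(s)\le(2s/u)\,\omega(u)$ for $0<u\le s$, and \eqref{BD} follows. If $|x|=t/2$, then
$$
|f(x)-f(-x)|=\tfrac12(t/s)^\alpha\omega(s).
$$
Taking the supremum over $s$ completes the proof.
\end{proof}

\section{Analytic functions: the extremal property of the slit plane.}

For a function $U$ which is subharmonic in a punctured disk or in $\CC$, we let $I_U(s)$ denote its mean value over the circle $S(e^s)$. This is a convex function of $s$. The argument principle gives the following fact.

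\medskip
(G). If $U=\log|g|$ near the circle $S(e^{s_0})$, where $g$ is analytic and has no zeros, then near $s_0$ the function $I_U$ is affine with an {\it integer} slope.

\medskip
This fact will take the place of simple connectivity. We combine it with a minimum modulus inequality which is classical in the theory of the $\cos\pi\rho$ theorem, see \cite[Chapter 6]{Ha}. We include its short proof.

\begin{lemma}\label{MM}
Let $U$ be a real valued continuous subharmonic function on $\CC$ such that $U(z)\le\log|z|+O(1)$ as $z\to\infty$. Let $U_*(t):=\min_{S(t)}U$. Then
$$
U(z)\le\frac2\pi\int_0^\infty\frac{U_*(|z|s^2)}{1+s^2}\,ds.
$$
\end{lemma}

\begin{proof}
The Riesz measure $\nu$ of $U$ has total mass at most $1$. Since $U$ has order zero and $U(0)$ is finite, the Hadamard representation \cite[Section 4.2]{HK} takes the form
$$
U(z)=U(0)+\int\log|1-z/\zeta|\,d\nu(\zeta).
$$
Hence, with $r=|z|$,
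$$
U(z)\le U(0)+\int\log\Big(1+\frac r{|\zeta|}\Big)d\nu(\zeta),\qquad
U_*(t)\ge U(0)+\int\log\Big|1-\frac t{|\zeta|}\Big|\,d\nu(\zeta).
$$
The Poisson formula for $\log|1+aw^2|$ in the right half-plane gives
$$
\frac2\pi\int_0^\infty\frac{\log|1-as^2|}{1+s^2}\,ds=\log(1+a),\qquad a\ge0.
$$
We put $a=r/|\zeta|$ and integrate with respect to $\nu$. Fubini's theorem applies because $\log|1-as^2|\le\log(1+a)+\log(1+s^2)$, and the right-hand side is integrable.
\end{proof}

\begin{proposition}\label{UP}
Let $\omega$ be a continuous quasiconcave majorant such that $\log\omega(e^s)$ is convex. Let $G\subset\CC$ be a bounded open set with $0\notin G$. If $g$ is analytic in $G$ and
$$
\limsup_{z\to\zeta}|g(z)|\le\omega(|\zeta|)\quad\text{for every }\zeta\in\DG,
$$
then $|g(z)|\le P[\omega](|z|)$ for every $z\in G$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ and put $\mu:=\omega+\eta$ and $\psi(s):=\log\mu(e^s)$. The function $\psi$ is convex and non-decreasing, and $\psi(s)-s$ is non-increasing. In particular, $\phi(z):=\log\mu(|z|)$ is continuous and subharmonic on $\CC$.

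The closure of the open set $W:=\{z\in G:|g(z)|>\mu(|z|)\}$ is a compact subset of $G$. Put $U:=\max\{\log|g|,\phi\}$ on $G$ and $U:=\phi$ elsewhere. Then $U=\phi$ outside $W$, so that $U$ is continuous and subharmonic on $\CC$. Since $U=\phi$ near $0$ and near $\infty$,
\begin{equation}\label{EQ}
I_U(s)=\psi(s)\quad\text{whenever }|s|\text{ is large enough.}
\end{equation}

We claim that {\it no circle centered at $0$ is contained in $W$}. Suppose that $S(e^{s_0})\subset W$. Then $I_U(s_0)>\psi(s_0)$. By (G) and the convexity of $I_U$, there is an integer $k$ such that
$$
I_U(s)>\psi(s_0)+k(s-s_0)\quad\text{for all }s.
$$
If $k\le0$, then $I_U(s)>\psi(s_0)\ge\psi(s)$ for all $s<s_0$. If $k\ge1$, then $I_U(s)>\psi(s_0)+s-s_0\ge\psi(s)$ for all $s>s_0$. Both cases contradict \eqref{EQ}, and the claim follows.

Thus every circle $S(t)$ contains a point at which $U=\log\mu(t)$. By Lemma \ref{MM},
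$$
\log|g(z)|\le U(z)\le\log P[\omega+\eta](|z|),\qquad z\in G.
$$
We let $\eta\to0$ and apply the monotone convergence theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EX}]
A quasiconcave majorant is continuous on $(0,\infty)$ and satisfies
\begin{equation}\label{QC}
\omega(r)\min\{1,t/r\}\le\omega(t)\le\omega(r)\max\{1,t/r\},\qquad r,t>0.
\end{equation}
Hence $P[\omega]$ is finite, positive and continuous on $(0,\infty)$. If $\log\omega(e^s)$ is convex, we replace $\omega(0)$ by $\omega(0+)$, and Proposition \ref{UP} gives $\hw\le P[\omega]$.

We now prove that $\hw\ge P[\omega]$ for every quasiconcave $\omega$. Let $F$ be an analytic function in the half-plane $\operatorname{Re}w>0$ such that $\log|F|$ is the Poisson integral of the function $iy\mapsto\log\omega(y^2)$. Then $|F(\sqrt r)|=P[\omega](r)$. Let $h(\theta)$ be the value at $e^{i\theta}$ of the Poisson integral of $\log\max\{1,y^2\}$. The function $h$ is even and continuous on $[-\pi/2,\pi/2]$, and $h(\pi/2)=0$. By \eqref{QC} and the dilation invariance of the Poisson integral,
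\begin{equation}\label{FH}
|F(w)|\le\omega(|w|^2)\,e^{h(\arg w)}.
\end{equation}

Given $\eta>0$, choose $\theta\in(0,\pi/2)$ with $h(\theta)\le\eta$. For $R>r$ put
$$
G:=\{z:0<|z|<R,~|\arg z|<2\theta\},\qquad
f(z):=\frac{w}{w+\eta}\,e^{-\eta(1+w)}F(w),\quad w=\sqrt z.
$$
By \eqref{FH}, $f$ extends continuously to $\clG$ with $f(0)=0$, and $|f(z)|\le\omega(|z|)$ on the two radial sides of $G$. On the circular side,
$$
|f|\le\omega(R)\exp\big(\max h-\eta\sqrt R\cos\theta\big)\le\omega(R)
$$
if $R$ is large enough. Then $(G,f)\in\Fc(\omega)$. It remains to note that $|f(r)|\to P[\omega](r)$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CONST}]
Let $a,b\ge0$, $a+b>0$. The majorants $a+bt$ and $\max\{a,bt\}$ satisfy the assumptions of Proposition \ref{UP}. The Poisson formula for $\log|\sqrt a+\sqrt{br}\,w|$ gives
\begin{equation}\label{P1}
P[a+bt](r)=\big(\sqrt a+\sqrt{br}\,\big)^2\le2(a+br).
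\end{equation}
For $q>0$, integration by parts gives
\begin{equation}\label{P2}
P[\max\{1,qt/r\}](r)=\exp\left(\frac4\pi\int_0^{\sqrt q}\frac{\arctan u}u\,du\right).
\end{equation}
For $q=1$ this equals $\kappa$. For $q=2$ the integral equals
$$
\frac\pi4\log2+\sum_{j=0}^\infty\frac{(-1)^j\,2^{-j-1/2}}{(2j+1)^2}<\frac\pi4\log2+0.6737,
$$
so that the right-hand side of \eqref{P2} is less than $4.72$.

Fix $r>0$, and note that $\omega\le\mu$ implies $\hw\le\widehat\mu$. In case (i) we take for $\mu$ a supporting line $a+bt$ of $\omega$ at $r$. In cases (ii), (iii) and (iv) we take, respectively,
$$
\mu(t)=\omega(r)\max\{1,t/r\},\qquad\omega(r)(1+t/r),\qquad\omega(r)\max\{1,2t/r\}.
$$
Theorem \ref{EX}, \eqref{P1} and \eqref{P2} now yield the four upper bounds.

By the same theorem, $\hw(1)=2\omega(1)$ for $\omega(t)=1+t$, and $\hw(1)=\kappa\,\omega(1)$ for $\omega(t)=\max\{1,t\}$. The constants remain best possible if we require that $\omega(0+)=0$. To see this, apply the lower bound of Theorem \ref{EX} to $\min\{\omega(t),Nt\}$ and let $N\to\infty$.

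Inequality \eqref{TWO} follows by the usual translation argument, cf.\ \cite{RST}. Let $p:=z-w\ne0$. The function $f(\zeta+p)-f(\zeta)$ is continuous on the compact set $\clG\cap(\clG-p)$ and analytic in $G\cap(G-p)$. Hence its modulus attains its maximum at a point $\zeta$ for which $\zeta$ or $\zeta+p$ belongs to $\DG$. Moving this boundary point to the origin, we see that the maximum does not exceed $\hw(|p|)$.
\end{proof}

\section{Majorants of arbitrary growth: proof of Theorem \ref{ALL}.}

We shall divide $f$ by a power of $z$, so we need to control the quotient near the origin. The next lemma is a local form of the Phragm\'en--Lindel\"of theorem of Fuchs \cite{F}. We prove it in the form in which it will be used.

\begin{lemma}\label{FU}
Let $G\subset\CC$ be open and let $0$ be a non-isolated point of $\DG$. Let $g$ be continuous on $\clG\setminus\{0\}$ and analytic in $G$. Suppose that $|g(\zeta)|\le1$ for $\zeta\in\DG$, $0<|\zeta|<r$, and that $g(z)=O(|z|^{-k})$ as $z\to0$ for some $k\ge0$. Then $\limsup_{z\to0}|g(z)|\le1$.
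\end{lemma}

\begin{proof}
Fix $\lambda>1$. Put $U:=\log^+(|g|/\lambda)$ on $G$ and $U:=0$ elsewhere. This function is continuous and subharmonic in $B(r)\setminus\{0\}$. The function $U+k\log|z|$ is bounded above near $0$, so it extends to a subharmonic function in $B(r)$. In particular, all slopes of $I_U$ are at least $-k$.

In $B(r/2)$ this extension is the sum of a harmonic function and the logarithmic potential of a finite measure $\nu$. Therefore, for $0<t<r/4$,
$$
\osc_{S(t)}U\le O(t)+\int_{\zeta\ne0}\log\frac{t+|\zeta|}{|t-|\zeta||}\,d\nu(\zeta).
$$
The function $\log\frac{s+1}{|s-1|}$ is integrable on $(0,\infty)$ with respect to $ds/s$. Hence $\osc_{S(t)}U$ is integrable near $0$ with respect to $dt/t$, and there are radii $t_j\downarrow0$ such that $\osc_{S(t_j)}U\to0$.

The convex function $I_U$ has a limit $l\in[0,\infty]$ at $-\infty$. Suppose that $l>0$. Then $U>0$ on $S(t_j)$ for all large $j$. By (G), the slopes of $I_U$ at the points $\log t_j$ are integers. They do not increase with $j$ and are bounded below, so they are eventually constant. Thus $I_U$ is affine near $-\infty$, which means that $U$ is harmonic in a punctured disk centered at $0$. Being non-negative and not identically zero, $U$ is positive there. So this punctured disk lies in $G$, contrary to the assumption on $\DG$.

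Hence $l=0$, and $\max_{S(t_j)}U\to0$. The maximum principle in the annuli $t_{j+1}<|z|<t_j$ shows that $U(z)\to0$ as $z\to0$. Since $\lambda>1$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ALL}]
{\it (Necessity.)} Let $k,a,r,b$ be as in the definition of $A(\omega)$. Let $G$ be the union of the annulus $a<|z|<b$ and the disk $|z-a/4|<a/4$. Put $f:=0$ on the closed disk, and
$$
f(z):=\min\{\omega(a)/a^k,\,\omega(b)/b^k\}\,z^k
$$
on the closed annulus. Then $(G,f)\in\Fc(\omega)$, and $0$ is not isolated in $\DG$. Evaluating $f$ at $z=r$, we obtain $A(\omega)\le C_*(\omega)$.

\medskip
{\it (Sufficiency.)} Suppose that $A:=A(\omega)<\infty$. The choice $k=0$, $a=r$ shows that $A\ge1$. Fix $r>0$. By the definition of $A$, for each integer $k\ge0$ the inequality
\begin{equation}\label{AK}
\omega(t)\le A\,\omega(r)\,(t/r)^k
\end{equation}
holds either for all $t\in(0,r]$ or for all $t\ge r$. The first alternative is true for $k=0$. It is false for all large $k$, because $\omega(r/2)>0$. Let $k$ be the largest integer for which it is true. Then \eqref{AK} holds with the exponent $k+1$ for all $t\ge r$, so that
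$$
\omega(t)\le A\,\omega(r)\,(t/r)^k\max\{1,t/r\},\qquad t>0.
$$

Let $(G,f)\in\Fc(\omega)$, where $0$ is not isolated in $\DG$, and put
$$
g(z):=\frac{(r/z)^kf(z)}{A\,\omega(r)}.
$$
Then $|g(\zeta)|\le\max\{1,|\zeta|/r\}$ on $\DG\setminus\{0\}$. By Lemma \ref{FU}, $\limsup_{z\to0}|g(z)|\le1$. So Proposition \ref{UP} applies to $g$ and the majorant $\max\{1,t/r\}$. By \eqref{P2} and continuity, $|g|\le\kappa$ on $\clG\cap S(r)$. In other words, $|f|\le\kappa A\,\omega(r)$ on this set, and $C_*(\omega)\le\kappa A(\omega)$.

\medskip
For $\omega\equiv1$ we have $A(\omega)=C_*(\omega)=1$. For $\omega(t)=\max\{1,t\}$ we have $A(\omega)=1$, while the sectors in the proof of Theorem \ref{EX} show that $C_*(\omega)=\kappa$. Thus both inequalities are sharp.
\end{proof}

\end{document}
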